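\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ID}{IsogDeg}
\DeclareMathOperator{\IPD}{IsogPrimeDeg}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hyp}{Hypothesis (BL)}
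\numberwithin{equation}{section}

\title[Isogeny graphs over varying number fields]{Isogeny graphs of elliptic curves\\ over varying number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isogeny graphs of elliptic curves over almost all number fields of each degree, and we construct number fields with a prescribed list of isogeny graphs. We assume the weak Bombieri--Lang conjecture, of which proofs have recently been announced. Over almost all number fields of degree $d$, the prime isogeny degrees are Mazur's twelve primes, and the isogeny graphs are the $26$ rational ones and at most five others, each governed by the rank of one elliptic curve. On the other hand, every finite set of primes containing Mazur's is the set of prime isogeny degrees of some number field.

Both results come from a Hilbert irreducibility theorem in arbitrary relative dimension. If all subvarieties of a variety over $\Q(t_1,\dots,t_n)$ are of general type, then the rational points of almost every integer specialization come from the generic fibre, and the number of exceptions admits a power saving.
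\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isogeny class of an elliptic curve $E$ over a field $K$ of characteristic zero is recorded by its isogeny graph $\cG(E/K)$. This graph has a vertex for each $K$-isomorphism class of curves $K$-isogenous to $E$, and its edges of weight $p$ record the isogenies of prime degree $p$. Barrios, Gonz\'alez-Jim\'enez and Novak \cite{BGN} found all the graphs that arise when $\End_KE\cong\Z$ and $K$ may be any field of characteristic zero. They were motivated by a harder problem, which is to find the list of graphs that belongs to a given number field.

Let $\ID(K)$ be the set of degrees of cyclic $K$-rational isogenies of elliptic curves over $K$, and let $\IPD(K)$ be the set of primes in it. By the theorems of Mazur \cite{Maz78} and Kenku \cite{Ken}, these sets for $K=\Q$ are
\begin{align*}
\cD&=\{1,2,\dots,19,21,25,27,37,43,67,163\},\\
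\cP&=\{2,3,5,7,11,13,17,19,37,43,67,163\}.
\end{align*}
For a prime power $p^k$, let $\cH_{p^k}$ be the path with $k$ edges of weight $p$, with a leaf attached to each interior vertex when $p=2$. Let $\cH_N$ be the Cartesian product of the graphs $\cH_{p^k}$ for $p^k\,\|\,N$. The isogeny graphs over $\Q$ are the $26$ graphs $\cH_N$ with $N\in\cD$ \cite{CLR}, \cite[Theorem 8]{BGN}.

Complete lists are known for few other number fields. Under the generalized Riemann hypothesis, Larson and Vaintrob \cite{LV} characterized the fields for which $\IPD(K)$ is finite. Under the same hypothesis, this set was computed for some quadratic and cubic fields \cite{Ban,BD}, and $\ID(K)$ was computed for nineteen quadratic fields \cite{BNP}. The graphs over these nineteen fields are listed in \cite[\S11]{BGN}. The answers vary from field to field with no visible pattern, so we ask:
\begin{center}
\textit{Which list of isogeny graphs does a typical number field have,\\ and which lists are possible at all?}
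\end{center}
We answer these questions under the weak Bombieri--Lang conjecture.

\begin{hyp}
If $X$ is a positive-dimensional variety of general type over a number field $k$, then $X(k)$ is not Zariski dense in $X$.
\end{hyp}

Two proofs of (BL) have recently been announced, one by Alp\"oge and a collaborator and one by OpenAI; see \cite[\S1.4]{Tur} and \cite{EC}. We have not checked them, and we keep (BL) as an explicit hypothesis. No other conjecture is used. Turcas \cite{Tur} deduced from (BL) that the cyclic isogeny degrees of non-CM curves are bounded in terms of $[K:\Q]$. Such a bound must grow with the degree. Our first result shows that the list for a typical field does not grow.

We say that a property holds for \textit{almost all number fields of degree $d$} if both of the following are true.
\begin{itemize}
\item For some $\delta>0$, the algebra $\Q[x]/(f)$ is a field with this property for all but $O(H^{d-\delta})$ monic $f\in\Z[x]$ of degree $d$ with coefficients in $[-H,H]$.
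\item If $d\le5$, the property holds for $100\%$ of the $S_d$-fields of degree $d$, ordered by absolute discriminant.
\end{itemize}
Let $\cE=\{20,24,32,36,49\}$. For $N\in\cE$ the modular curve $X_0(N)$ is an elliptic curve.

\begin{mainthm}\label{thm:typical}
Assume \textup{(BL)} and let $d\ge2$. Almost all number fields $K$ of degree $d$ have the following properties.
\begin{enumerate}
\item For every $N$ such that $X_0(N)$ has genus at least $2$, all non-cuspidal points of $X_0(N)(K)$ are defined over $\Q$. In particular $\IPD(K)=\cP$.
\item Every elliptic curve $E/K$ has $\End_KE\cong\Z$. The isogeny graphs over $K$ are exactly the $\cH_N$ with $N\in\cD$, and the $\cH_N$ with $N\in\cE$ and $\rank X_0(N)(K)>0$.
\end{enumerate}
\end{mainthm}

The proof, in Section~\ref{sec:typical}, also applies to other curves.

\begin{maincor}\label{cor:typical}
Assume \textup{(BL)}, let $d\ge2$, and fix a curve $C/\Q$ of genus at least $2$. Almost all number fields $K$ of degree $d$ have the following properties.
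\begin{enumerate}
\item $C(K)=C(\Q)$.
\item The torsion subgroup of every elliptic curve over $K$ is one of Mazur's fifteen groups or one of $\Z/11$, $\Z/14$, $\Z/15$, $\Z/2\times\Z/10$, $\Z/2\times\Z/12$.
\item For every $E/K$ with $j(E)\notin\Q$ and every prime $p\ge23$, the mod $p$ Galois image of $E$ contains $\SL_2(\mathbb F_p)$.
\end{enumerate}
\end{maincor}

Part (1) is a statistical form of the diophantine stability of Mazur and Rubin \cite{MR}. Khawaja and Siksek \cite{KS} conjectured such a statement for fields ordered by discriminant, and the quadratic case is treated in \cite{QF}. Part (1) gives their conjecture over $\Q$ for $S_d$-fields with $d\le5$.

Our next results concern the exceptional fields. The set $\ID(K)$ always contains $\cD$ and is closed under taking divisors. We show that, outside the five levels in $\cE$, a finite set need satisfy no other condition.

\begin{mainthm}\label{thm:inverse}
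Assume \textup{(BL)}. Let $S$ be a finite set of positive integers that contains $\cD\cup\cE$ and is closed under taking divisors. There are infinitely many number fields $K$ such that $\ID(K)=S$ and the isogeny graphs over $K$ are exactly the $\cH_N$ with $N\in S$.
\end{mainthm}

For prime degrees the answer is complete.

\begin{mainthm}\label{thm:primes}
Assume \textup{(BL)}. For every number field $k$ and every finite set $P$ of primes, there is a finite extension $K\ne k$ of $k$ with
\[
\IPD(K)=\IPD(k)\cup P.
\]
A finite set of primes therefore equals $\IPD(K)$ for some number field $K$ if and only if it contains $\cP$. An arbitrary set of primes equals $\IPD(K)$ for some algebraic extension $K/\Q$ if and only if it contains $\cP$.
\end{mainthm}

Theorems~\ref{thm:inverse} and~\ref{thm:primes} are proved in Section~\ref{sec:inverse}. All of these results rest on a specialization theorem that makes no reference to elliptic curves. Following \cite{AV}, call a scheme of finite type over a field \textit{geometrically mordellic}, or GeM, if all its subvarieties over an algebraic closure are of general type. Points count as being of general type. We say that a statement holds for \textit{almost all} $a\in\Z^n$ if, for some $\delta>0$, it fails for $O(H^{n-\delta})$ points of $[-H,H]^n$.

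\begin{mainthm}\label{thm:hilbert}
Assume \textup{(BL)}. Let $W$ be a GeM scheme over $\Q(t)=\Q(t_1,\dots,t_n)$, and let $W_a$ denote the fibres of a model of $W$ over a dense open subset of $\A^n$. Then $W(\Q(t))$ is finite, and the specialization map
\[
W(\Q(t))\longrightarrow W_a(\Q)
\]
is bijective for almost all $a\in\Z^n$.
\end{mainthm}

When $\dim W=0$, this is Hilbert's irreducibility theorem. The closest earlier result in higher dimension is due to Bresciani \cite{Bre}. He proved under the weak Bombieri--Lang conjecture that a GeM family over an open subset of the line, with no generic section, has a rational fibre without rational points. We take from his work the plan of passing to a total space of general type by a base change and then inducting on dimension. An existence statement of this kind is all that Theorems~\ref{thm:inverse} and~\ref{thm:primes} require, but Theorem~\ref{thm:typical} needs density one.

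The difficulty is that a single base change sees only a thin set of parameters. We use the base changes $t=b+u^e$ with $e$ fixed and $b$ varying, which together cover the integers evenly. We then prove the theorem uniformly in the coefficients of $W$, so that the induction can be applied to all of these base changes at once. The uniformity comes from the method of Caporaso, Harris and Mazur \cite{CHM}, as extended by Abramovich and Voloch \cite{Abr,AV}. Averaging over short configurations was used to count squares in arithmetic progressions in \cite{BGP}, and uniform forms of (BL) are applied to other counting problems in \cite{EG}.

The constants in our results are ineffective, and the results do not determine the list of graphs for any particular field. We also do not know whether the condition $\cE\subseteq S$ can be removed from Theorem~\ref{thm:inverse}. That is a question about ranks of elliptic curves, which our method does not control.

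\textbf{Outline of paper.} Section~\ref{sec:prelim} collects the results we use. Section~\ref{sec:base} shows that a family over the line with fibres of general type is either birationally trivial or made of general type by the base changes above. Section~\ref{sec:spec} proves Theorem~\ref{thm:hilbert}. Section~\ref{sec:transfer} compares the isogeny graphs over a function field with those over its specializations. Sections~\ref{sec:typical} and~\ref{sec:inverse} apply this comparison to unirational varieties and to products of modular curves.

\section{Preliminaries}\label{sec:prelim}

All fields in this article have characteristic zero.

\subsection{Isogeny graphs and modular curves}
Let $Y_0(N)$ be the complement of the cusps in $X_0(N)$. For any field $F$, every point of $Y_0(N)(F)$ is represented by a cyclic $N$-isogeny over $F$ \cite[VI.3.2]{DR}. Thus $N\in\ID(F)$ if and only if $Y_0(N)(F)\neq\varnothing$. The curve $X_0(N)$ has genus at most $1$ exactly when $N\le21$ or $N\in\{24,25,27,32,36,49\}$. All these levels lie in $\cD\cup\cE$.

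\begin{lemma}[{\cite[Propositions 3.3 and 3.11, Theorems 1 and 2]{BGN}}]\label{lem:graphs}
Let $E/F$ be an elliptic curve with $\End_FE\cong\Z$.
\begin{enumerate}
\item The map $C\mapsto E/C$ identifies $\cG(E/F)$ with the graph of Galois-stable finite cyclic subgroups of $E$, in which the edges are the inclusions of prime index.
\item Suppose that $\cG(E/F)$ is finite. Let $N$ be the \emph{class degree}, the least common multiple of the degrees of the cyclic isogenies in the class. Then some curve in the class has a cyclic $N$-isogeny over $F$.
\item If in addition $F\cap\Q(\mu_{4N})=\Q$, then $\cG(E/F)\cong\cH_N$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.3, Corollary 1.6 and the paragraph after it]{Tur}}]\label{thm:turcas}
Assume \textup{(BL)}. For each $d$ there is an integer $B(d)$ with the following property. A non-CM elliptic curve over a number field of degree at most $d$ has no rational cyclic isogeny of degree greater than $B(d)$, and its mod $p$ image contains $\SL_2(\mathbb F_p)$ for all primes $p>B(d)$.
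\end{theorem}

We always take $B(d)\ge163$. The CM points are handled separately.

\begin{lemma}\label{lem:CM}
For each $d$ there is a number field $M_d$ over which every CM point of degree at most $d$ on every $Y_0(N)$ is defined, and which contains the CM fields of these points.
\end{lemma}

\begin{proof}
There are finitely many CM $j$-invariants of degree at most $d$. Choose a curve for each. Let $M_d$ contain their CM fields, and let it be a field of definition for these curves and for all homomorphisms between them. If $(E,C)$ is a CM point of degree at most $d$, then $j(E)$ and $j(E/C)$ are both on our list. So the point is represented by the kernel of one of these homomorphisms.
\end{proof}

\subsection{Sets of bounded complexity}
A constructible subset of $\A^r$ over a field $F$ has \textit{complexity at most $D$} if $r\le D$ and it is a Boolean combination of at most $D$ hypersurfaces over $F$ of degree at most $D$. No bound is placed on the coefficients. We call a constructible set irreducible, or of general type, if its closure is so.

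The sets of complexity at most $D$ are the fibres of finitely many constructible families defined over $\Q$. A geometric property is \textit{constructible} if, in any constructible family, the parameters whose geometric fibre has the property form a constructible set. Irreducibility, density and having a given dimension are constructible properties. By Chevalley's theorem, so is any first-order combination of constructible properties. We will use the following standard consequences without comment.
\begin{itemize}
\item A set defined from a set of bounded complexity by a fixed constructible condition has bounded complexity, and is defined over the same field.
\item The closure of a set of bounded complexity has boundedly many irreducible components, each of bounded complexity. In particular, a finite set of bounded complexity has bounded size.
\item A constructible set that is covered by constructible sets, as a set of scheme-theoretic points, is covered by finitely many of them.
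\end{itemize}

\subsection{Varieties of general type}
Call a constructible set \textit{$c$-GeM} if, over an algebraic closure, all its irreducible subsets of complexity at most $c$ are of general type. It is GeM if it is $c$-GeM for all $c$.

\begin{lemma}\label{lem:gem}
\begin{enumerate}
\item Being irreducible of general type and being $c$-GeM are constructible properties. In particular, being GeM is preserved by extension of the base field.
\item A product of finitely many GeM sets is GeM.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over an integral base, a smooth projective model of the generic fibre spreads out to smooth projective models of the fibres over a dense open set. Their plurigenera are constant \cite{Siu}. Noetherian induction shows that general type is constructible, and being $c$-GeM is a first-order condition in terms of it.

(2) Let $V\subseteq W_1\times W_2$ be irreducible. By Stein factorization of the first projection, a smooth projective model of $V$ has a fibration with connected fibres, whose base is generically finite over a subvariety of $W_1$. The base is of general type. The geometric generic fibre is birational to a subvariety of $W_2$ over an extension field, so it is of general type by (1). Kodaira dimension is additive over a base of general type \cite{Vie}. Hence $V$ is of general type.
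\end{proof}

The next lemma is the uniform form of (BL) that comes from \cite{CHM,AV,Abr}. We recall its proof.

\begin{lemma}\label{lem:uniform}
Assume \textup{(BL)}. Let $Z\subseteq\A^r$ be a set of complexity at most $D$ over $\Q$ that is geometrically irreducible, of positive dimension and of general type. Then $Z(\Q)$ lies on a hypersurface over $\Q$ that does not contain $Z$ and has degree bounded in terms of $D$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is closed and is a rational fibre of a fixed family $\mathcal Z\subseteq S\times\A^r$. By Noetherian induction, it suffices to treat a dense open subset of $S$. We may also assume that $S$ is affine and integral, and that the rational parameters in question are dense. After reducing $\mathcal Z$ and shrinking $S$, the family is flat, and its fibres are geometrically integral and of general type.

By Abramovich's theorem \cite[Theorem 0.1]{Abr}, some fibre power $\mathcal Z^q_S$ admits a dominant rational map to a positive-dimensional variety of general type. We may take this map to be defined over a number field. So (BL) gives a polynomial $G(s,x_1,\dots,x_q)$ over $\Q$ that vanishes on $\mathcal Z^q_S(\Q)$ but not on $\mathcal Z^q_S$. Shrink $S$ so that $G$ vanishes identically on no fibre.

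Let $\mathcal R$ be the space of functions on $Z=\mathcal Z_s$ given by polynomials of degree at most $\deg G$. If evaluation on $Z(\Q)$ were injective on $\mathcal R$, then evaluation on $Z(\Q)^q$ would be injective on $\mathcal R^{\otimes q}$. The element $G(s,\cdot)$ shows that it is not.
\end{proof}

\section{Base change of families over the affine line}\label{sec:base}

Nothing in this section depends on (BL). Let $Z\subseteq\A^1\times\A^r$ be constructible over a field $F$, with coordinates $(t,x)$. A \textit{section of degree at most $c$} is an $r$-tuple $\sigma$ of rational functions of $t$, each of degree at most $c$, such that $(t,\sigma(t))\in Z$ for general $t$. A point $(a,x)$ \textit{lies on} $\sigma$ if $\sigma$ is regular at $a$ and $\sigma(a)=x$. For $e\ge1$ and $b\in F$, put
\[
Z^{e,b}=\{(u,x):(b+u^e,x)\in Z\}.
\]

\begin{proposition}\label{prop:dichotomy}
Let $F$ be algebraically closed. Suppose that $Z$ is irreducible and dominates $\A^1$, and that every component of its geometric generic fibre is of general type. Then one of the following holds, for some $c$ or some $e$.
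\begin{itemize}
\item[$(\mathrm I_c)$] The points that lie on exactly one section of degree at most $c$ are dense in $Z$.
\item[$(\mathrm{II}_e)$] For all but finitely many $b\in F$, the set $Z^{e,b}$ is irreducible and of general type.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a smooth projective model $X$ of $Z$ on which $t$ defines a morphism $f\colon X\to\PP^1$, and such that $\Delta=(f^*\infty)_{\rm red}$ has simple normal crossings. Let $\Phi$ be the class of a fibre, and set
\[
\Lambda=K_X+\Delta+\Phi.
\]

Let $b\in F$ be a regular value of $f$ and let $e\ge1$. The pullback of $X$ along $u\mapsto b+u^e$ is smooth over $\A^1_u$ as a variety. It is irreducible because $t-b$ vanishes simply along $X_b$. Resolving its singularities over $u=\infty$ gives a smooth projective model $X'$ of $Z^{e,b}$, with morphisms $\pi\colon X'\to X$ and $f'\colon X'\to\PP^1$. We arrange that $\Delta'=(f'^*\infty)_{\rm red}$ has simple normal crossings, and we define $\Phi'$ and $\Lambda'$ as before.

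The classes $\Lambda$ and $\Lambda'$ are the log canonical classes of the pairs $(X,\Delta+X_b)$ and $(X',\Delta'+X'_0)$. The map $\pi$ is finite \'etale between the complements of these boundaries. We use the logarithmic ramification formula and the invariance of logarithmic Kodaira dimension under finite \'etale covers \cite[Chapter 11]{Iit}. They show that $\Lambda'-\pi^*\Lambda$ is an effective class, and that $\Lambda'$ is big if and only if $\Lambda$ is big.

\textbf{Case 1.} Suppose that $\Lambda$ is big. Choose $e$ such that $\Lambda-\frac2e\Phi$ is big. Since $\Delta'\le f'^*\infty$ and $\pi^*\Phi=e\Phi'$, we have
\[
K_{X'}=\Lambda'-\Delta'-\Phi'\ \ge\ \pi^*\Lambda-2\Phi'=\pi^*\bigl(\Lambda-\tfrac2e\Phi\bigr).
\]
So $X'$ is of general type for every regular value $b$, and $(\mathrm{II}_e)$ holds.

\textbf{Case 2.} Suppose that $\Lambda$ is not big. Choose $m$ such that the $m$-canonical map of a general fibre of $f$ is injective on a dense open subset of that fibre. The fibre is not assumed to be connected. Fix a general $b$, so that $X_b$ is such a fibre and $f_*\omega_X^m$ commutes with base change at $b$. By semistable reduction \cite{KKMS}, we can choose $e$ and $X'$ such that $f'^*\infty$ is reduced. Then $\Lambda'=K_{X'}+2\Phi'$.

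For any morphism $f'$ from a smooth projective variety to $\PP^1$, the sheaf $f'_*\omega_{X'}^m\otimes\mathcal O(2m)$ is globally generated \cite[Theorem 1.4]{PS}. Let $\gamma\colon X'\dashrightarrow V$ be the map defined by $|m\Lambda'|$, where $V$ is the closure of the image. By global generation, $\gamma$ restricts to the full $m$-canonical map on a general fibre and on $X'_0\cong X_b$. Since $\Lambda'$ is not big, $\dim V<\dim X'$. Hence each component of these fibres dominates the irreducible variety $V$. As $\gamma$ is generically injective on these fibres, they are irreducible and map birationally onto $V$. In particular $V$ is of general type.

The group $\mu_e$ acts on $f'^{-1}(\A^1)$ by $u\mapsto\zeta u$. It also acts on $H^0(X',m(K_{X'}+\Delta'+X'_0))$, since this space of logarithmic forms depends only on $f'^{-1}(\mathbb G_m)$. So it acts on $V$, and $\gamma$ is equivariant. The group fixes $X'_0$ pointwise and $X'_0$ dominates $V$, so the action on $V$ is trivial. Thus $\gamma$ descends to $X$, and $Z$ is birational to $\A^1\times V$ over $\A^1$.

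The lines $\A^1\times\{v\}$, for general $v\in V$, give sections of $Z$ of degree at most some $c$. Exactly one of them passes through a general point of $Z$. Any other section through such a point projects to a rational curve in $V$. A variety of general type is not uniruled, so the other sections of degree at most $c$ do not sweep out a dense set. Hence $(\mathrm I_c)$ holds.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
In Proposition~\ref{prop:dichotomy}, the integer $c$ or $e$ can be bounded in terms of the complexity of $Z$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gem}, the hypotheses of the proposition and each of the conditions $(\mathrm I_c)$ and $(\mathrm{II}_e)$ are constructible. The proposition applies at every geometric point of the parameter space that satisfies the hypotheses. Finitely many of the conditions therefore cover all these points.
\end{proof}

\begin{example}
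Let $g$ be a separable sextic, and let $Z$ be the family of twists $ty^2=g(x)$. This surface is rational, so (BL) says nothing about it directly. For $e\ge5$ and $b\ne0$, the surface $Z^{e,b}$ is birational to the quotient of a product of two hyperelliptic curves by the diagonal involution. It is of general type.
\end{example}

\section{Specialization of rational points}\label{sec:spec}

We assume (BL) from now on.

\subsection{One parameter}
The following proposition is the main step. Its constants do not depend on the coefficients of $W$, and the proof uses this at every stage of the induction.

\begin{proposition}\label{prop:one}
For each $D$ there are $c$, $C$ and $\delta\in(0,1]$ with the following property. Let $W\subseteq\A^1\times\A^r$ have complexity at most $D$ over $\Q$, and suppose that its generic fibre over $\A^1$ is $c$-GeM. Let $H\ge1$. Then, for all but $CH^{1-\delta}$ integers $a$ with $|a|\le H$, every rational point of $W$ above $a$ lies on a section of $W$ over $\Q$ of degree at most $c$.
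\end{proposition}

\begin{proof}
We induct on $m=\dim W$, treating all $D$ together. The word ``bounded'' and all implied constants refer to $D$ alone. Enlarging $c$ strengthens the hypothesis and weakens the conclusion. So we may take $c$ to be the largest of the finitely many constants that appear below.

If $m\le0$, then $W$ has boundedly many points. Otherwise write $W$ as a union of boundedly many sets $Z$ that are irreducible over $\Q$, and treat each one separately. We may assume $\dim Z=m$. If $Z$ does not dominate $\A^1$, then it lies above at most one integer. If $Z$ is not geometrically irreducible, then its rational points lie in the intersection of its geometric components, and induction applies. In the remaining case, Corollary~\ref{cor:dichotomy} applies to $Z$ over $\overline\Q$.

\textbf{Case 1.} Suppose that $(\mathrm I_{c_0})$ holds with $c_0$ bounded. If a rational point lies on exactly one section of degree at most $c_0$, then that section is Galois invariant, so it is defined over $\Q$. The points of $Z$ that do not lie on exactly one such section form a set of bounded complexity and dimension less than $m$. Induction applies to this set.

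\textbf{Case 2.} Suppose that $(\mathrm{II}_e)$ holds with $e$ bounded. Call $b$ \textit{good} if $Z^{e,b}$ is geometrically irreducible and of general type. All but $O(1)$ values of $b$ are good.

\textit{Step 1: most rational points of $Z^{e,b}$ lie on sections.} Let $b$ be a good integer. By Lemma~\ref{lem:uniform}, the rational points of $Z^{e,b}$ lie in a subset of bounded complexity and dimension less than $m$. Identify the algebraic closures of $\Q(u)$ and $\Q(t)$ by $t=b+u^e$. Then the geometric generic fibre of this subset is contained in that of $W$, so the induction hypothesis applies to it. We obtain $c_1$ and $\delta_1$, independent of $b$, such that for every $R\ge1$:
\begin{equation}\label{eq:step1}
\parbox{0.8\textwidth}{for all but $O(R^{1-\delta_1})$ integers $v\in[1,R]$, every rational point of $Z^{e,b}$ above $v$ lies on a section of $Z^{e,b}$ of degree at most $c_1$.}
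\end{equation}

\textit{Step 2: these sections lie in a small algebraic family.} Let $\Gamma$ be the set of geometric points $(b,v,x)$ such that $b$ is good, $(v,x)\in Z^{e,b}$, and $(v,x)$ lies on a section of $Z^{e,b}$ of degree at most $c_1$. It is constructible over $\Q$ and has bounded complexity. For good $b$ the variety $Z^{e,b}$ is not uniruled, so the fibre of $\Gamma$ over $b$ has dimension less than $m$. Hence $\dim\Gamma\le m$.

Now slice $\Gamma$ in the other direction, and put
\[
Z_v=\{(b+v^e,x):(b,v,x)\in\Gamma\}\subseteq Z.
\]
These sets have bounded complexity. Since $\dim\Gamma\le m$, we have $\dim Z_v<m$ for all but $O(1)$ values of $v$.

\textit{Step 3: averaging.} We may assume that $H$ exceeds a constant depending on $D$. Put $R=\lfloor H^{1/e}\rfloor$, and consider the pairs of integers $(b,v)$ with $|b|\le2H$ and $1\le v\le R$. Call such a pair \textit{bad} if $Z^{e,b}$ has a rational point $(v,x)$ with $(b,v,x)\notin\Gamma$. By \eqref{eq:step1}, the number of bad pairs is
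\[
O(HR^{1-\delta_1}+R)=O(HR^{1-\delta_1}).
\]
At least $R/2$ of the values $v$ satisfy $\dim Z_v<m$. One of these belongs to only $O(HR^{-\delta_1})$ bad pairs, and we fix it.

If $|a|\le H$, then $b=a-v^e$ satisfies $|b|\le2H$. Unless $(b,v)$ is bad, every rational point of $Z$ above $a$ lies in $Z_v$. This excludes $O(H^{1-\delta_1/e})$ values of $a$. Finally we apply the induction hypothesis to $Z_v$. The choice of $v$ depends on $H$, but the resulting constants do not. Sections of $Z_v$ are sections of $W$, so the proof is complete.
\end{proof}

\subsection{Several parameters}
A hypersurface in $\A^n$ contains $O(H^{n-1})$ integer points of $[-H,H]^n$. We may therefore discard finitely many hypersurfaces in any statement about almost all $a$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
After passing to an affine cover and spreading out, it is enough to prove the following claim.
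\begin{quote}
Let $W\subseteq\A^n\times\A^r$ be constructible over $\Q$ with GeM generic fibre. Then there are finitely many $\Q(t)$-points $\sigma_i$ of the generic fibre such that $W_a(\Q)\subseteq\{\sigma_i(a)\}_i$ for almost all $a$.
\end{quote}
Indeed, distinct $\Q(t)$-points have distinct specializations outside a hypersurface. So the claim implies that the $\sigma_i$ are all the $\Q(t)$-points, and that specialization is bijective for almost all $a$.

We induct on $n$. For $n=0$, the claim says that $W(\Q)$ is finite. This follows by applying (BL) to the components of the closure of $W(\Q)$.

Let $n\ge1$ and write $t=(s,t_n)$. The slices $W_s\subseteq\A^1\times\A^r$ have complexity at most some $D$. Let $c,C,\delta$ be given by Proposition~\ref{prop:one}. By Lemma~\ref{lem:gem}, the fibres of $W$ are $c$-GeM over a dense open subset of $\A^n$. Hence the proposition applies to $W_s$ for all $s\in\Z^{n-1}$ outside a hypersurface.

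Let $\Sigma$ be the set of pairs $(s,\sigma)$ in which $\sigma$ is a section of $W_s$ of degree at most $c$. Write each coordinate of $\sigma$ in lowest terms with monic denominator. The coefficients then make $\Sigma$ a constructible subset of an affine space over $\A^{n-1}$, and its rational points are the sections defined over $\Q$.

We check that the generic fibre of $\Sigma$ is GeM. Let $\Omega$ be an algebraic closure of $\Q(s)$, and let $V$ be an irreducible subset of $\Sigma_\Omega$. In a larger algebraically closed field $\Omega'$, choose distinct elements $\theta_0,\dots,\theta_{2c}$ transcendental over $\Omega$. The evaluation map $V\times\A^1\dashrightarrow W$ is defined at the generic point, so we obtain a rational map
\[
V_{\Omega'}\dashrightarrow\prod_{j=0}^{2c}W_{(s,\theta_j)},\qquad\sigma\longmapsto(\sigma(\theta_j))_j.
\]
It is generically injective, because a rational function of degree at most $c$ is determined by $2c+1$ values. Each factor is a base change of the generic fibre of $W$. By Lemma~\ref{lem:gem}, $V$ is of general type.

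By induction there are finitely many $\Q(s)$-points of $\Sigma$ whose specializations include all of $\Sigma_s(\Q)$, for almost all $s\in\Z^{n-1}$. Each of them is a $\Q(s,t_n)$-point $\sigma_i$ of $W$. For each such $s$, Proposition~\ref{prop:one} shows that $W_{(s,a)}(\Q)\subseteq\{\sigma_i(s,a)\}_i$ for all but $CH^{1-\delta}$ integers $|a|\le H$, away from the zeros of the denominators of the $\sigma_i$. The remaining values of $s$ account for $O(H^{n-\delta'})$ points of $[-H,H]^n$, for some $\delta'>0$. This proves the claim.
\end{proof}

\subsection{Families of number fields}\label{subsec:families}
Let $L$ be an extension of $\Q(t_1,\dots,t_n)$ of finite degree $d$, and let $k$ be the algebraic closure of $\Q$ in $L$. The normalization $T$ of $\A^n$ in $L$ is finite \'etale over a dense open set. For $a\in\Z^n$ in this set, write the fibre of $T$ as $\operatorname{Spec}K_a$. By the quantitative form of Hilbert's theorem \cite[Chapters 9 and 13]{Ser}, $K_a$ is a field for almost all $a$. It then has degree $d$ and contains $k$. We fix an embedding of $k$ in $\overline\Q$ and extend it to $K_a$.

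\begin{proposition}\label{prop:fields}
\begin{enumerate}
\item Let $Y$ be a GeM scheme over $L$, and let $Y_a/K_a$ be its specializations. Then $Y(L)\to Y_a(K_a)$ is bijective for almost all $a$.
\item Let $M$ be a number field. Then $K_a\cap M\subseteq k$ for almost all $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $Y$ is affine. Let $W$ be its Weil restriction from $L$ to $\Q(t)$. Geometrically $W$ is a product of $d$ conjugates of $Y$, so it is GeM by Lemma~\ref{lem:gem}. We have $W(\Q(t))=Y(L)$. Weil restriction commutes with base change, so $W_a(\Q)=Y_a(K_a)$ outside a hypersurface. Now apply Theorem~\ref{thm:hilbert}.

(2) Choose a nonzero $g\in\Q[x]$ whose roots include a generator of each subfield of $M$. Apply (1) to the scheme $g=0$. It shows that the roots of $g$ in $K_a$ lie in $k$, and one of these roots generates $K_a\cap M$.
\end{proof}

\section{Specialization of isogeny graphs}\label{sec:transfer}

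We keep the notation of \S\ref{subsec:families}. Proposition~\ref{prop:fields} controls finitely many modular curves at a time. The fields $K_a$ all have the same degree, and this lets us control all levels at once.

\begin{theorem}\label{thm:transfer}
The following hold for almost all $a\in\Z^n$.
\begin{enumerate}
\item For every $N$ such that $X_0(N)$ has genus at least $2$, each point of $Y_0(N)(K_a)$ is the specialization of a point of $Y_0(N)(L)$.
\item $\ID(K_a)=\ID(L)\cup\{N\in\cE:\rank X_0(N)(K_a)>0\}$.
\item Suppose that $k=\Q$. Then every $E/K_a$ has $\End_{K_a}E\cong\Z$ and $\cG(E/K_a)\cong\cH_N$, where $N\in\ID(K_a)$ is its class degree. Moreover, every isogeny graph over $L$ occurs over $K_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=B(d)$ and $m=B!$. By Northcott's theorem, the five elliptic curves $X_0(N)$ with $N\in\cE$ have finitely many torsion points of degree at most $d$. Choose a number field $M$ over which these points are defined, and which contains $\mu_{4m}$ and the field $M_d$ of Lemma~\ref{lem:CM}. By Proposition~\ref{prop:fields}(2), we may assume that $K_a\cap M\subseteq k$.

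(1) For the finitely many $N\le B$, apply Proposition~\ref{prop:fields}(1) to $Y_0(N)_L$. For $N>B$, every point of $Y_0(N)(K_a)$ is a CM point by Theorem~\ref{thm:turcas}. So it is defined over $K_a\cap M\subseteq k$.

(2) We first show that $\ID(L)\subseteq\ID(K_a)$. For $N\le B$, this follows by specializing finitely many points. For $N>B$, a point of $Y_0(N)(L)$ has constant $j$-invariant. Otherwise it would specialize to a non-CM point of degree at most $d$, against Theorem~\ref{thm:turcas}. So the point is defined over $k\subseteq K_a$. Also, if $N\in\cE$ and $X_0(N)(K_a)$ has positive rank, then this group contains a non-cuspidal point. This proves one inclusion.

Conversely, let $N\in\ID(K_a)$. If $X_0(N)$ has genus at least $2$, then $N\in\ID(L)$ by (1). The same is clear if $N\in\cD$. It remains to consider $N\in\cE$ with $X_0(N)(K_a)$ of rank zero. Then all its points are torsion, so they are defined over $K_a\cap M\subseteq k$. Again $N\in\ID(L)$.

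(3) Since $k=\Q$ and $B\ge163$, the proof of (2) shows that all elements of $\ID(L)$ and $\ID(K_a)$ divide $m$. If $\End_{K_a}E\not\cong\Z$, then the CM field of $E$ lies in $K_a\cap M=\Q$, which is absurd. So Lemma~\ref{lem:graphs} applies. It shows that $\cG(E/K_a)$ is finite, that its class degree $N$ lies in $\ID(K_a)$, and that $\cG(E/K_a)\cong\cH_N$.

Now let $E$ be an elliptic curve over $L$. Since $L$ contains no imaginary quadratic field, $\End_LE\cong\Z$. All the stable cyclic subgroups of $E$, and of its specialization $E_a$, are killed by $m$. Apply Proposition~\ref{prop:fields}(1) to the finite $L$-scheme of cyclic subgroups of $E[m]$. For almost all $a$, specialization is then a bijection between the stable cyclic subgroups of $E$ and those of $E_a$, and it preserves orders and inclusions. Thus $\cG(E/L)\cong\cG(E_a/K_a)$ by Lemma~\ref{lem:graphs}(1), and the class degrees agree. Every graph over $L$ is a graph of cyclic subgroups of $(\Z/m\Z)^2$, so finitely many curves $E$ account for all of them.
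\end{proof}

\section{Isogeny graphs over almost all number fields}\label{sec:typical}

Call the family $(K_a)$ \textit{unirational} if $T$ is geometrically irreducible and unirational over $\overline\Q$. In that case $k=\Q$, and
\begin{equation}\label{eq:unirational}
C(L)=C(\Q)\quad\text{for every curve $C/\Q$ of positive genus.}
\end{equation}

\begin{lemma}\label{lem:orderings}
Let $d\ge2$. Suppose that a property of number fields holds for almost all members of each unirational family of degree $d$. Then it holds for almost all number fields of degree $d$.
\end{lemma}

\begin{proof}
For the ordering by polynomials, use the variety $T$ defined by $x^d+t_1x^{d-1}+\dots+t_d=0$, which is isomorphic to $\A^d$. For quadratic fields ordered by discriminant, use $x^2=t$.

For $d=3,4,5$, let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating $5\times5$ matrices. Its dimension is $n=4$, $12$ or $40$, and it has a discriminant that is homogeneous of degree $n$. We use the following facts from the work of Davenport and Heilbronn \cite{DH} and Bhargava \cite{Bh4,Bh5}.
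\begin{enumerate}
\item[(i)] A point of $V$ with nonzero discriminant cuts out $d$ points of $\PP^{d-2}$. These form an \'etale cover with geometric monodromy $S_d$. Its total space is geometrically homogeneous under a connected linear group, so it defines a unirational family $(K_a)$.
\item[(ii)] There is a finite union $\mathcal F$ of semialgebraic cones in $V(\mathbb R)$, counted with multiplicity, such that each $S_d$-field $K$ is $K_a$ for some integral $a\in\mathcal F$ with $\Disc a=\Disc K$. The region $\mathcal F_X=\{a\in\mathcal F:0<|\Disc a|<X\}$ has finite volume $\mu X$.
\item[(iii)] The number of integral $a\in\mathcal F_X$ for which $K_a$ is an $S_d$-field is $(\mu+o(1))X$. The number of $S_d$-fields with $|\Disc K|<X$ is $\gg X$.
\end{enumerate}
Given $\varepsilon>0$, intersect $\mathcal F_1$ with a ball to obtain a bounded region of volume greater than $\mu-\varepsilon$. Its dilate by $X^{1/n}$ lies in $\mathcal F_X$ and contains at least $(\mu-\varepsilon+o(1))X$ integral points. By the hypothesis and Hilbert's theorem, all but $o(X)$ of them give $S_d$-fields with the property. By (ii) and (iii), at most $(\varepsilon+o(1))X$ of the $S_d$-fields with $|\Disc K|<X$ fail to have it. Now let $\varepsilon\to0$.
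\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Lemma~\ref{lem:orderings}, it suffices to treat $K=K_a$ for almost all $a$ in a unirational family. Part (1) follows from Theorem~\ref{thm:transfer}(1) and \eqref{eq:unirational}.

By \eqref{eq:unirational} we have $\ID(L)=\cD$. Parts (2) and (3) of Theorem~\ref{thm:transfer} give the assertion about endomorphisms, and show that every graph over $K$ is on the stated list. An elliptic curve over $\Q$ has the same stable cyclic subgroups over $L$ as over $\Q$. So the $26$ rational graphs occur over $L$, and hence over $K$. Finally, let $N\in\cE$ with $\rank X_0(N)(K)>0$. Some $E/K$ has a cyclic $N$-isogeny, and its class degree is a multiple of $N$ in $\cD\cup\cE$. The only such multiple is $N$, so $\cG(E/K)\cong\cH_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Again take $K=K_a$ in a unirational family. Part (1) follows from Proposition~\ref{prop:fields}(1) and \eqref{eq:unirational}.

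(2) By Merel's theorem \cite{Mer}, only finitely many groups $\Z/m\times\Z/mn$ can occur in degree $d$. Such a group forces $\mu_m\subset K$, so $m\le2$ for almost all $a$ by Proposition~\ref{prop:fields}(2). For $m\le 2$, the modular curve $X_1(m,mn)$ has genus at most $1$ exactly for the twenty groups in the statement. The finitely many other curves that we must consider have no non-cuspidal rational points \cite{Maz77}. By (1), they have none over $K$.

(3) We may assume that $K\cap M_d(\mu_{B(d)!})=\Q$. Then $j(E)\notin\Q$ implies that $E$ has no CM, and Theorem~\ref{thm:turcas} handles $p>B(d)$. Let $23\le p\le B(d)$, and suppose that the mod $p$ image $G$ does not contain $\SL_2(\mathbb F_p)$. Neither does $\pm G$, as $\SL_2(\mathbb F_p)$ is perfect. The determinant on $G$ is surjective, so the modular curve $X_{\pm G}$ is geometrically irreducible over $\Q$. It has genus at least $2$, because no congruence subgroup of genus at most $1$ has prime level greater than $19$ \cite{CP}. There are finitely many such curves. By (1), the point of $X_{\pm G}(K)$ given by $E$ is rational, and this contradicts $j(E)\notin\Q$.
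\end{proof}

\section{Number fields with prescribed isogeny graphs}\label{sec:inverse}

For a number field $k$ and a finite set $S$ of levels, let
\[
L_{k,S}=k\Bigl(\prod_{N\in S}X_0(N)\Bigr).
\]
The $j$-invariants of the factors make $L_{k,S}$ a finite extension of $\Q(t_N:N\in S)$, and $k$ is algebraically closed in it. By Theorem~\ref{thm:transfer}, it remains to compute the isogenies over this field.

\begin{lemma}\label{lem:product}
If $M\in\ID(L_{k,S})$ and $M\notin\ID(k)$, then there is a nonconstant morphism $X_0(N)\to X_0(M)$ over $k$ for some $N\in S$.
\end{lemma}

\begin{proof}
Since $M\notin\cD$, the curve $X_0(M)$ has positive genus, and it embeds in its Jacobian by means of a rational cusp. The hypothesis gives a nonconstant rational map from $\prod_NX_0(N)$ to $X_0(M)$. A rational map from a product of smooth projective varieties to an abelian variety is a morphism, and it is a sum of morphisms from the factors. So our map remains nonconstant when all coordinates but a suitable one are fixed at the cusp $\infty$.
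\end{proof}

\begin{lemma}\label{lem:maps}
Suppose that $X_0(M)$ has positive genus and that there is a nonconstant morphism $\varphi\colon X_0(N)\to X_0(M)$ over $\Q$. Then $M$ divides $N$.
\end{lemma}

\begin{proof}
Suppose first that there is a newform $g$ of weight $2$ for $\Gamma_0(M)$. Then $A_g$ is a factor of $J_0(N)$ over $\Q$. So it is isogenous to $A_h$ for a newform $h$ of level dividing $N$. The conductor of $A_g$ is $M^{\dim A_g}$ \cite{Car}, and likewise for $h$. Hence $h$ has level $M$, and $M\mid N$.

The only levels of positive genus with no newform are $22$, $28$ and $60$ \cite[\S15.1]{Coh}. For $M=60$, compose $\varphi$ with the maps to $X_0(15)$ and $X_0(20)$, and apply the first case.

Let $M=2M'$ with $M'\in\{11,14\}$, and let $g$ be the newform of level $M'$. The first case gives $M'\mid N$. The space $S_2(\Gamma_0(M))$ is spanned by $g(z)$ and $g(2z)$. The point $\varphi(\infty)$ is rational, so it is a cusp because $M\notin\cD$. The automorphisms of $X_0(M)_{\mathbb C}$ act transitively on the cusps: use the Atkin--Lehner involutions and, for $M=28$, also $z\mapsto z+\frac12$. Hence $X_0(M)$ has holomorphic differentials of orders $0$ and $1$ at $\varphi(\infty)$, as it does at $\infty$.

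Let $e$ be the ramification index of $\varphi$ at $\infty$. The pullbacks of these two differentials are cusp forms whose $q$-expansions begin in degrees $e$ and $2e$. Since $\varphi$ is defined over $\Q$, they lie in the $A_g$-isotypic part of $S_2(\Gamma_0(N))$, which is spanned by the forms $g(rz)$ with $r\mid N/M'$. The expansion of any nonzero form in this space begins in a degree that divides $N/M'$. Thus $2e\mid N/M'$, and $M\mid N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $L=L_{\Q,S}$. The projections show that $S\subseteq\ID(L)$. Lemmas~\ref{lem:product} and~\ref{lem:maps} give the reverse inclusion, because $S$ contains $\cD$ and is closed under taking divisors. Since $\cE\subseteq S$, Theorem~\ref{thm:transfer} shows that $\ID(K_a)=S$ for almost all $a$. It also shows that every graph over $K_a$ is $\cH_N$ for some $N\in S$. By Proposition~\ref{prop:fields}(2), infinitely many distinct fields arise.

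By Theorem~\ref{thm:transfer}(3) and its proof, it remains to find a curve over $L$ of class degree $N$ for each $N\in S$. Let $F=\Q(X_0(N))$, and let $E/F$ represent the generic point of $X_0(N)$. The field $F$ is algebraically closed in $L$, so $E$ has the same finite graph over $F$ and over $L$. Its class degree $N'$ is a multiple of $N$.

By Lemma~\ref{lem:graphs}, there is a cyclic isogeny $E\to E'$ over $F$, of degree $r$ say, such that $E'$ has a cyclic $N'$-isogeny. Let $\psi(N)=N\prod_{p\mid N}(1+1/p)$ be the degree of $X_0(N)\to X(1)$. The two maps $X_0(r)\to X(1)$ have the same degree. So $j(E')$, as a function on $X_0(N)$, has the same degree $\psi(N)$ as $j(E)$. This function factors through $X_0(N')$, so $\psi(N')\le\psi(N)$. As $N\mid N'$, we conclude that $N'=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
We may assume that $2\in P$. Then the fields $K_a$ attached to $L=L_{k,P}$ are proper extensions of $k$. Suppose that a prime $\ell$ lies in $\IPD(L)$ but not in $\IPD(k)$. By Lemma~\ref{lem:product}, $J_0(\ell)$ is a nonzero quotient of $J_0(p)$ over $k$ for some $p\in P$. Now $J_0(\ell)$ has purely toric reduction above $\ell$, whereas $J_0(p)$ has good reduction away from $p$ \cite{DR}. So $\ell=p$. Thus
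\[
\IPD(L)=\IPD(k)\cup P.
\]
The set $\cE$ contains no primes, so Theorem~\ref{thm:transfer}(2) gives the first assertion.

Every field $K$ has $\IPD(K)\supseteq\cP$, so the case $k=\Q$ gives the second assertion. For the third, let $P\supseteq\cP$ be arbitrary, and write it as an increasing union of finite sets $P_i\supseteq\cP$. The first assertion gives a tower $K_1\subset K_2\subset\cdots$ with $\IPD(K_i)=P_i$. Every point of a modular curve over $K=\bigcup_iK_i$ is defined over some $K_i$. Hence $\IPD(K)=P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494.

\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996), 20--34.

\bibitem{Ban} B. S. Banwait, \emph{Explicit isogenies of prime degree over quadratic fields}, Int. Math. Res. Not. (2023).

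\bibitem{BD} B. S. Banwait and M. Derickx, \emph{Explicit isogenies of prime degree over number fields}, Algebra Number Theory (2025).

\bibitem{BNP} B. S. Banwait, F. Najman and O. Padurariu, \emph{Cyclic isogenies of elliptic curves over fixed quadratic fields}, Math. Comp. 93 (2024).

\bibitem{BGN} A. J. Barrios, E. Gonz\'alez-Jim\'enez and I. Novak, \emph{Isogeny graphs of elliptic curves in characteristic zero}, arXiv:2608.02494.

\bibitem{Bh4} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. 162 (2005), 1031--1063.

\bibitem{Bh5} M. Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. 172 (2010), 1559--1591.

\bibitem{BGP} E. Bombieri, A. Granville and J. Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. 66 (1992), 369--385.

\bibitem{Bre} G. Bresciani, \emph{A higher dimensional Hilbert irreducibility theorem}, Amer. J. Math. (2025).

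\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{Car} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 409--468.

\bibitem{CLR} G. Chiloyan and \'A. Lozano-Robledo, \emph{A classification of isogeny-torsion graphs of $\Q$-isogeny classes of elliptic curves}, Trans. London Math. Soc. 8 (2021), 1--34.

\bibitem{Coh} H. Cohen, \emph{Number Theory, Volume II}, Graduate Texts in Math. 240, Springer, 2007.

\bibitem{CP} C. J. Cummins and S. Pauli, \emph{Congruence subgroups of $\mathrm{PSL}(2,\Z)$ of genus less than or equal to $24$}, Experiment. Math. 12 (2003), 243--255.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields II}, Proc. Roy. Soc. London Ser. A 322 (1971), 405--420.

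\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{Iit} S. Iitaka, \emph{Algebraic Geometry}, Graduate Texts in Math. 76, Springer, 1982.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Ken} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982), 199--202.

\bibitem{KS} M. Khawaja and S. Siksek, \emph{New algebraic points on curves}, arXiv:2511.15635.

\bibitem{LV} E. Larson and D. Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014), 517--559.

\bibitem{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

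\bibitem{Maz78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. 140 (2018), 571--616.

\bibitem{Mer} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996), 437--449.

\bibitem{PS} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory 8 (2014), 2273--2295.

\bibitem{Ser} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, third edition, Vieweg, 1997.

\bibitem{Siu} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex Geometry, Springer, 2002, 223--277.

\bibitem{Tur} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

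\bibitem{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\bibitem{EC} \emph{Entire curves on surfaces of general type}, arXiv:2612.24584.

\bibitem{EG} \emph{Enumerative Galois theory via uniform Bombieri--Lang}, arXiv:2612.46628.

\bibitem{QF} \emph{Quadratic fields and new points on curves}, arXiv:2612.34903.

\end{thebibliography}

\end{document}
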